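\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\id}{\mathds{1}}
\newcommand{\tob}{\xrightarrow{\mathrm{b}}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{A short proof of the Choquet aggregate-then-evaluate representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Oosten and Wang characterized by five axioms the preferences that turn each act into a distribution through a capacity and then evaluate that distribution by a statistic. Their proof takes the capacity from a separate result on matching probabilities and builds the statistic on top of it. We give a shorter, self-contained proof of the full theorem by reversing this order. Once the statistic is known, the capacity has an explicit formula, and its properties can be read off from those of the certainty equivalent. We also give a direct proof of their characterization of Choquet act-to-distribution mappings, which shows that one of its three conditions is redundant.
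\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

In the theory of \citet{S54}, a decision maker (DM) holds an additive belief and maximizes expected utility. Each half of this description has since been relaxed. \citet{S89} replaced the belief by a capacity, which accommodates the choices described by \citet{E61}. \citet{MS92} kept the additive belief and allowed a general evaluation of distributions. \citet{SW94} combined the two for acts with finitely many outcomes, using unambiguous events and an axiom of cumulative dominance.

\citet{VW25a} place these ideas in their \emph{aggregate-then-evaluate (ATE)} framework. In the \emph{Choquet ATE} model, a capacity $\nu$ assigns to a bounded act $X$ the distribution with survival function $x\mapsto\nu(X>x)$, and a statistic $\gamma$ evaluates this distribution. Their main result, Theorem 2 of that paper, axiomatizes the model. Its proof, the only one we know of, starts from \citet[Proposition 2]{VW25b}, which says that matching probabilities exist and form a continuous capacity extending the exogenous probability. The statistic is constructed afterwards.

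The point of this paper is that the capacity needs no construction of its own if the statistic comes first. Let $c(X)$ be the certainty equivalent of $X$, and let $\varphi(p)$ be the certainty equivalent of winning \$1 with known probability $p$. Showing that $\gamma$ is a statistic, which has to be done in any case, already shows that $\varphi$ is an increasing homeomorphism of $[0,1]$. We may therefore put
\begin{equation}\label{eq:nu}
\nu(A)=\varphi^{-1}\bigl(c(\id_A)\bigr),
\end{equation}
and $\nu$ inherits monotonicity and continuity from $c$. For instance, take an Ellsberg urn with 30 red balls and 60 balls that are blue or yellow, and a DM with $\varphi(p)=p^2$. She values a \$1 bet on red at $1/9$. If she values a \$1 bet on blue at $1/16$, then \eqref{eq:nu} gives red the weight $1/3$ and blue the weight $1/4$.

The ingredients have precedents, and our contribution is to arrange them so that little remains to be proved. Formula \eqref{eq:nu} is a version of the decomposition of decision weights into risk attitude and belief in \citet{TF95} and \citet{W04}; see \citet{DKW16} for its link to matching probabilities. The replacement of an act by an unambiguous act with equally ranked level sets goes back to \citet{SW92,SW94}. The continuity of $c$ is stated in \citet[Proposition 4]{VW25b}, and we include its short proof. From \citet{VW25a} we keep the certainty equivalents, the quantile coupling modified on a null event, and the function $\varphi$, which they use for necessity and uniqueness. No result of these papers is used in our proofs.

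Section \ref{sec:prelim} fixes the notation. Section \ref{sec:axioms} states the representation in Theorem \ref{theo:main} and compares the two proofs. Section \ref{sec:atd} treats act-to-distribution mappings, and Section \ref{sec:con} concludes. Appendix \ref{app:main} contains the entire proof of Theorem \ref{theo:main}, and Appendix \ref{app:atd} contains the proof for Section \ref{sec:atd}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Acts, unambiguous events, and capacities}

Let $(\Omega,\F)$ be a measurable space. An \emph{act} is a bounded measurable function $X:\Omega\to\R$, the set of acts is $\X$, and real numbers are regarded as constant acts. We write $X_n\tob X$ if the acts $X_n$ are uniformly bounded and converge to $X$ at every state. A \emph{preference relation} $\succsim$ is a complete and transitive relation on $\X$, with strict part $\succ$ and indifference $\simeq$. For events, $A\succsim B$ stands for $\id_A\succsim\id_B$.

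The unambiguous events form a sub-$\sigma$-algebra $\G\subseteq\F$, and $\X(\G)$ is the set of $\G$-measurable acts. A probability measure $\p$ is given on $\G$. It is \emph{atomless}: each $A\in\G$ has subevents in $\G$ of every probability in $[0,\p(A)]$. We fix a $\G$-measurable $U:\Omega\to(0,1)$ that is uniformly distributed under $\p$.\footnote{Repeated halving of $\Omega$ gives independent fair bits $\xi_1,\xi_2,\dots$. Take $U=\sum_k2^{-k}\xi_k$, changed to $1/2$ on the null event where the sum is $0$ or $1$.}

A \emph{capacity} is a function $\nu:\F\to[0,1]$ that is increasing under inclusion and has $\nu(\varnothing)=0$ and $\nu(\Omega)=1$. It is \emph{continuous} if $\nu(A_n)\to\nu(A)$ whenever $A_n\uparrow A$ or $A_n\downarrow A$. It is \emph{risk conforming} if it agrees with $\p$ on $\G$.

\subsection{Distributions and statistics}

Write $\D$ for the Borel probability measures on $\R$ with compact support, and $X_\#\p$ for the law of $X\in\X(\G)$. The survival function of $Q\in\D$ is $S_Q(x)=Q((x,\infty))$. First-order dominance $Q\ge_{\mathrm{fsd}}P$ means $S_Q\ge S_P$, and $Q>_{\mathrm{fsd}}P$ means that also $Q\neq P$. We use two textbook facts \citep[Sections 12, 14, and 25]{B95}. First, $Q\mapsto S_Q$ is a bijection from $\D$ onto the decreasing right-continuous functions that equal $1$ near $-\infty$ and $0$ near $+\infty$. Second, $Q_n\to Q$ in distribution if and only if $S_{Q_n}(x)\to S_Q(x)$ at each continuity point $x$ of $S_Q$; all but countably many points are of this kind.

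A \emph{statistic} is a function $\gamma:\D\to\R$ with the following two properties.
\begin{itemize}
\item[] Strict monotonicity: $Q>_{\mathrm{fsd}}P$ implies $\gamma(Q)>\gamma(P)$.
\item[] Compact continuity: $\gamma(Q_n)\to\gamma(Q)$ whenever $Q_n\to Q$ in distribution and all $Q_n$ are supported in one compact interval.
\end{itemize}
Let $\beta_p=p\delta_1+(1-p)\delta_0$, where $\delta_t$ is the point mass at $t$. For any statistic $\gamma$, these two properties give that
\begin{equation}\label{eq:phi}
\varphi(p)=\gamma(\beta_p)\quad\text{is strictly increasing and continuous in }p\in[0,1].
\end{equation}

For a continuous capacity $\nu$, the \emph{Choquet act-to-distribution mapping} $\DD_\nu:\X\to\D$ is given by
\[
S_{\DD_\nu(X)}(x)=\nu(X>x),\qquad x\in\R.
\]
The right-hand side is right-continuous because $\{X>x_n\}\uparrow\{X>x\}$ when $x_n\downarrow x$, so it is a survival function. We have $\DD_\nu(\id_A)=\beta_{\nu(A)}$. If $\nu$ is risk conforming, then $\DD_\nu(X)=X_\#\p$ for $X\in\X(\G)$.

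\section{Axioms and representation}\label{sec:axioms}

The five axioms of \citet{VW25a} are as follows.
\begin{itemize}\setlength{\itemindent}{1.5em}
\item[(M)] Monotonicity: $X\ge Y$ pointwise implies $X\succsim Y$.
\item[(RC)] Risk conformity: Acts in $\X(\G)$ with the same law under $\p$ are indifferent.
\item[(SRM)] Strict risk monotonicity: If $X,Y\in\X(\G)$, $\p(X\ge Y)=1$, and $\p(X>Y)>0$, then $X\succ Y$.
\item[(C)] Continuity: Let $X_n\tob X$ and $Y\in\X$. If $X_n\succsim Y$ for all $n$, then $X\succsim Y$. If $Y\succsim X_n$ for all $n$, then $Y\succsim X$.
\item[(CD)] Cumulative dominance: If $\{X>x\}\simeq\{Y>x\}$ for all $x\in\R$, then $X\simeq Y$.
\end{itemize}
A function $m:\F\to[0,1]$ is a \emph{$\succsim$-matching probability} if each $A\in\F$ is indifferent to some $R\in\G$ with $\p(R)=m(A)$.

\begin{theorem}[{\citealp[Theorem 2]{VW25a}}]\label{theo:main}
Axioms (M), (RC), (SRM), (C), and (CD) hold for a preference relation $\succsim$ if and only if there are a statistic $\gamma$ and a continuous\footnote{In the original statement, continuity of $\nu$ is implicit in the definition of $\DD_\nu$.} risk-conforming capacity $\nu$ with
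\begin{equation}\label{eq:rep}
X\succsim Y\iff\gamma(\DD_\nu(X))\ge\gamma(\DD_\nu(Y)),\qquad X,Y\in\X.
\end{equation}
In that case $\gamma$ is unique up to a strictly increasing transformation, and $\nu$ is the unique $\succsim$-matching probability.
\end{theorem}

We prove sufficiency by constructing $c$, $\gamma$, and $\nu$ in this order and then applying Axiom (CD). This saves work in three places.

First, the imported result on matching probabilities is replaced by formula \eqref{eq:nu}. We never have to search for an event matching $A$ or follow such events along a sequence.

Second, both continuity claims, for $\gamma$ and for $\nu$, come from the continuity of $c$, which is immediate from Axiom (C). The original proof imports the claim for $\nu$. For $\gamma$, it quotes the convergence of quantile functions and then bounds the lower and upper limits through monotone envelopes of acts. Here the envelopes of acts disappear, and everything needed about quantiles is derived from the single identity \eqref{eq:level}.

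Third, the auxiliary results used for necessity and uniqueness \citep[Proposition 1 and Lemmas 1 and 2]{VW25a} reduce to a few lines. The only limiting argument left in that part is Fatou's inequality for events.

\begin{remark}
Steps 1--3 of the proof do not use Axiom (CD). They yield a continuous risk-conforming capacity that represents $\succsim$ on events, and such a capacity is the unique matching probability. Thus \citet[Proposition 2]{VW25b} is a by-product of the argument.
\end{remark}

\section{Choquet act-to-distribution mappings}\label{sec:atd}

\citet[Theorem 1]{VW25a} also show that the mappings $\DD_\nu$ are exactly the mappings $\DD:\X\to\D$ with the three properties below. Here $u_\#Q$ is the image of $Q$ under $u$.
\begin{itemize}\setlength{\itemindent}{1.5em}
\item[(R1)] $X\ge Y$ implies $\DD(X)\ge_{\mathrm{fsd}}\DD(Y)$.
\item[(R2)] $X_n\tob X$ implies $\DD(X_n)\to\DD(X)$ in distribution.
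\item[(R3)] $\DD(u(X))=u_\#\DD(X)$ for all $X\in\X$ and all continuous strictly increasing $u:\R\to\R$.
\end{itemize}
Theorem \ref{theo:main} does not depend on this characterization, but it too has a short proof, which gives slightly more.

\begin{proposition}\label{prop:atd}
A mapping $\DD:\X\to\D$ has Properties (R2) and (R3) if and only if $\DD=\DD_\nu$ for a continuous capacity $\nu$. In that case it also has Property (R1).
\end{proposition}

The original proof locates the support of $\DD(X)$, establishes comonotonic additivity, and passes from indicators to simple, nonnegative, and general acts. We instead let $u$ in Property (R3) tend to the indicator of a half-line, which gives the survival function of $\DD(X)$ for every act at once. Related characterizations are due to \citet{LSW21} for transforms of distributions and to \citet{C07} and \citet{LMW24} for real-valued functionals. For such functionals, \citet{A26} derives monotonicity from the act $\id_A+\id_B$, and the same device appears in our proof.

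\section{Conclusion}\label{sec:con}

A Choquet ATE decision maker aggregates ambiguity before she evaluates risk, but her preferences are most easily identified in the opposite order. Certainty equivalents of unambiguous acts give the statistic. Certainty equivalents of bets, rescaled by that statistic, give the capacity. Cumulative dominance then determines the value of every other act.

\appendix
\bigskip
\begin{center}\Large Appendices: Proofs\end{center}

\section{Proof accompanying Section \ref{sec:axioms}}\label{app:main}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Suppose that the five axioms hold.

\step{Step 1: The certainty equivalent.}
For $X\in\X$, the sets $\{t\in\R:X\succsim t\}$ and $\{t\in\R:t\succsim X\}$ are nonempty by (M) and closed by (C). They cover the connected set $\R$, so they share a point $c(X)$. By (SRM), larger constants are strictly preferred. Hence $c(X)$ is unique, $c(t)=t$ for constants, and $c$ represents $\succsim$. Moreover,
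\begin{equation}\label{eq:cont}
X_n\tob X\implies c(X_n)\to c(X).
\end{equation}
Indeed, if $c(X_n)\ge t>c(X)$ along a subsequence, then (C) gives $X\succsim t$, a contradiction. The case $c(X_n)\le t<c(X)$ is symmetric.

\step{Step 2: The statistic.}
For $Q\in\D$, let $L_Q=\min\{x\in\R:S_Q(x)\le U\}$. The minimum exists at each state, since $S_Q$ is right-continuous and $0<U<1$. As $S_Q$ is decreasing,
\begin{equation}\label{eq:level}
\{L_Q>x\}=\{U<S_Q(x)\},\qquad x\in\R.
\end{equation}
So $L_Q$ is $\G$-measurable, has law $Q$, and takes its values in any compact interval supporting $Q$. Define $\gamma(Q)=c(L_Q)$. By (RC),
\begin{equation}\label{eq:law}
c(X)=\gamma(X_\#\p),\qquad X\in\X(\G).
\end{equation}

If $Q>_{\mathrm{fsd}}P$, then $L_Q\ge L_P$ by \eqref{eq:level}. These acts have different laws, so they are not almost surely equal, and (SRM) gives $\gamma(Q)>\gamma(P)$.

Next let $Q_n\to Q$ in distribution, with supports in one compact interval. Take a countable dense set $D$ of continuity points of $S_Q$. The event $E=\{U\notin S_Q(D)\}\in\G$ has probability one. For $\omega\in E$ and $x\in D$ we have $S_{Q_n}(x)\to S_Q(x)\ne U(\omega)$, so \eqref{eq:level} shows that, for all large $n$, $L_{Q_n}(\omega)>x$ if and only if $L_Q(\omega)>x$. Since $D$ is dense, $L_{Q_n}(\omega)\to L_Q(\omega)$. By \eqref{eq:cont} and \eqref{eq:law},
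\[
\gamma(Q_n)=c(L_{Q_n}\id_E)\to c(L_Q\id_E)=\gamma(Q).
\]
Thus $\gamma$ is a statistic.

\step{Step 3: The capacity.}
The function $\varphi$ in \eqref{eq:phi} has $\varphi(0)=c(0)=0$ and $\varphi(1)=c(1)=1$, so it is an increasing homeomorphism of $[0,1]$. By (M) and \eqref{eq:cont}, $A\mapsto c(\id_A)$ is a continuous capacity. Hence so is $\nu(A)=\varphi^{-1}(c(\id_A))$, and $\nu$ represents $\succsim$ on events. For $R\in\G$, \eqref{eq:law} gives $c(\id_R)=\varphi(\p(R))$, that is, $\nu(R)=\p(R)$.

\step{Step 4: The representation.}
Let $X\in\X$ and $Q=\DD_\nu(X)$. For every $x\in\R$,
\[
\nu(X>x)=S_Q(x)=\p(L_Q>x)=\nu(L_Q>x),
\]
so $\{X>x\}\simeq\{L_Q>x\}$. By (CD), $X\simeq L_Q$. Therefore $c(X)=\gamma(\DD_\nu(X))$, which proves \eqref{eq:rep}.

\step{Necessity.}
Now let $(\gamma,\nu)$ be any pair as in the theorem. The act $\id_A$ has value $\gamma(\beta_{\nu(A)})$, so \eqref{eq:phi} gives
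\begin{equation}\label{eq:events}
A\simeq B\iff\nu(A)=\nu(B),\qquad A,B\in\F.
\end{equation}
The hypothesis of (CD) therefore says that $\DD_\nu(X)=\DD_\nu(Y)$, and (CD) follows. Axiom (M) holds because $\nu$ and $\gamma$ are monotone. On $\X(\G)$ we have $\DD_\nu(X)=X_\#\p$, which gives (RC). It also gives (SRM), because the two laws in that axiom are ordered by $\ge_{\mathrm{fsd}}$ and have different means.

For (C), let $X_n\tob X$ and $y<x$. The events $\bigcap_{k\ge n}\{X_k>x\}$ increase to a superset of $\{X>x\}$, and the events $\bigcup_{k\ge n}\{X_k>x\}$ decrease to a subset of $\{X>y\}$. Since $\{X_n>x\}$ lies between them and $\nu$ is continuous,
\begin{equation}\label{eq:fatou}
\nu(X>x)\le\liminf_{n\to\infty}\nu(X_n>x)\le\limsup_{n\to\infty}\nu(X_n>x)\le\nu(X>y).
\end{equation}
Letting $y\uparrow x$ at each continuity point $x$ of $S_{\DD_\nu(X)}$, we get $\DD_\nu(X_n)\to\DD_\nu(X)$ in distribution. The supports lie in one compact interval, so $\gamma(\DD_\nu(X_n))\to\gamma(\DD_\nu(X))$. This implies (C).

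\step{Uniqueness.}
Again let $(\gamma,\nu)$ be any representing pair, and let $A\in\F$. By \eqref{eq:events}, an event $R\in\G$ satisfies $A\simeq R$ exactly when $\p(R)=\nu(A)$, and $R=\{U<\nu(A)\}$ is such an event. Hence $\nu$ is a matching probability, and there is no other. Finally, \eqref{eq:rep} applied to $L_Q\simeq c(L_Q)$ gives $\gamma(Q)=h(c(L_Q))$, where $h(t)=\gamma(\delta_t)$ is strictly increasing. So every representing statistic is a strictly increasing transform of the one in Step 2.
\end{proof}

\section{Proof accompanying Section \ref{sec:atd}}\label{app:atd}

\begin{proof}[Proof of Proposition \ref{prop:atd}]
Suppose that (R2) and (R3) hold, and fix $X\in\X$ and $x\in\R$. The functions
\[
u_n(t)=\frac{1}{1+\exp\bigl(n-n^2(t-x)\bigr)},\qquad t\in\R,
\]
are continuous and strictly increasing, take values in $(0,1)$, and converge at every point to $\id_{(x,\infty)}$. By (R2), (R3), and bounded convergence, with limits taken in distribution,
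\[
\DD(\id_{\{X>x\}})=\lim_{n\to\infty}\DD(u_n(X))=\lim_{n\to\infty}(u_n)_\#\DD(X)=\beta_p,\qquad p=S_{\DD(X)}(x).
\]
Every event has the form $\{X>x\}$. We can thus define $\nu:\F\to[0,1]$ by $\DD(\id_A)=\beta_{\nu(A)}$, and the last display becomes
\[
\nu(X>x)=S_{\DD(X)}(x),\qquad X\in\X,\ x\in\R.
\]
Letting $x\to\pm\infty$ gives $\nu(\varnothing)=0$ and $\nu(\Omega)=1$. For $A\subseteq B$, the act $X=\id_A+\id_B$ gives $\nu(A)=S_{\DD(X)}(1)\le S_{\DD(X)}(0)=\nu(B)$. If $A_n\uparrow A$ or $A_n\downarrow A$, then $\beta_{\nu(A_n)}\to\beta_{\nu(A)}$ by (R2), so $\nu(A_n)\to\nu(A)$. Hence $\nu$ is a continuous capacity and $\DD=\DD_\nu$.

Conversely, let $\nu$ be a continuous capacity. Property (R1) for $\DD_\nu$ follows from the monotonicity of $\nu$. Property (R2) follows from \eqref{eq:fatou}, whose proof did not use risk conformity. For (R3), the set $I=\{t\in\R:u(t)>x\}$ is $\varnothing$, $\R$, or a half-line $(y,\infty)$. In each case $\nu(X\in I)=\DD_\nu(X)(I)$, so $\DD_\nu(u(X))$ and $u_\#\DD_\nu(X)$ have the same survival function.
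\end{proof}

\end{document}
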